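\documentclass[a4paper,12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}

\title{The maximal spanning conjecture for solvable groups}
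\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A vector $v$ is maximal spanning for a representation $\pi$ if the orthogonal projections onto the vectors $\pi(g)v$ span the space of all operators, so that phaseless reconstruction from the orbit of $v$ is a linear problem. Li, Juste, Brennan, Cheng and Han conjectured that every irreducible projective representation of a finite group has such a vector. We prove this for all solvable groups. We also prove it for all but finitely many almost simple groups of Lie type, and for the linear representations of all sufficiently large symmetric and alternating groups. For an arbitrary finite group, we prove the corresponding statement with an operator of rank at most two in place of the projection.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The maximal spanning problem}
Let $V$ be a complex Hilbert space of finite dimension $d$. For $f\in V$, write $ff^*$ for the operator $x\mapsto\la x,f\ra f$. A finite set $\mathcal F\subset V$ \emph{does phaseless reconstruction} if the numbers
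\[
|\la x,f\ra|^2=\tr(xx^*ff^*),\qquad f\in\mathcal F,
\]
determine every $x\in V$ up to a unimodular factor. It is \emph{maximal spanning} if
\[
\operatorname{span}\{ff^*:f\in\mathcal F\}=\End(V).
\]
The second property is the stronger one. It says that every operator $A$, and in particular $xx^*$, can be found from the numbers $\la Af,f\ra$ by solving a linear system. In quantum tomography it is called informational completeness.

\subsection{The maximal spanning problem for group orbits}
Many measurement systems consist of a single vector moved by a group. Let $\pi$ be an irreducible projective unitary representation of a finite group $G$ on $V$. A vector $v$ is \emph{maximal spanning} if its orbit $\{\pi(g)v:g\in G\}$ is. After normalization, such an orbit is a covariant informationally complete measurement of rank one; see \cite{DPS04}.

\begin{conjecture}[\cite{LJBCH19}]\label{conj}
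Every irreducible projective representation of a finite group has a maximal spanning vector.
\end{conjecture}

The conjecture was proved for abelian groups in \cite{LJBCH19}, and for certain metacyclic groups in \cite{CH19}. Cheng \cite{Ch25} treated representations for which $\End(V)$ is multiplicity free, as well as linear groups of degree two over finite fields. The affine groups of prime fields were treated in \cite{BFO23}, with quantitative results in \cite{Li26}. Even the weaker property of phaseless reconstruction has been difficult for finite nilpotent groups: F\"uhr and Oussa \cite{FO23} obtained it for $p$-groups of exponent $p$ and order at most $p^{2+p/2}$. For recent work on the same spanning condition for wavelet transforms, see \cite{Fu26}.

We may always replace $G$ by its finite central extension
\[
\widetilde G=\{(g,U):g\in G,\ U\in SU(V)\cap\CC\pi(g)\},
\]
which acts linearly on $V$ and is solvable whenever $G$ is. We identify $\End(V)$, under conjugation, with $V\otimes V^*$. A vector in a module is \emph{cyclic} if its orbit spans the module. A property holds for \emph{generic} vectors if it holds outside a proper real algebraic subset. The conjecture asks for a cyclic vector of the form $vv^*$ (cf.\ \cite{Ch25}), and the two factors can be separated as follows.

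\begin{lemma}\label{polar}
If $V\otimes V^*$ has a cyclic vector of the form $\sum_{i=1}^s v_i\otimes u_i$, then $\sum_{i=1}^s v_iv_i^*$ is cyclic for generic $(v_1,\dots,v_s)\in V^s$.
\end{lemma}

\begin{proof}
Choose $d^2$ group elements that take the given tensor to a basis. The determinant of these translates is a nonzero polynomial $P(v,u)$ in the coordinates of the $v_i$ and $u_i$. Hence $P(v,\bar v)$ is a nonzero polynomial in the real and imaginary parts of the coordinates of the $v_i$.
\end{proof}

\subsection{Contributions and Organization}

\subsubsection{Contributions}
We prove Conjecture \ref{conj} for every finite solvable group (Theorem \ref{solvable}). In particular, every irreducible representation of a finite nilpotent group does phaseless reconstruction, with no restriction on the order or the exponent. This is a case of a general sufficient condition, Theorem \ref{general}, which also applies to large groups of Lie type and to large symmetric and alternating groups (Theorem \ref{simple}). For every finite group, we show that $\End(V)$ is generated by a positive operator of rank at most two (Theorem \ref{ranktwo}). We do not prove Conjecture \ref{conj} for all finite groups. Remark \ref{left} describes what is left.

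Our plan has a parallel in the work of Aldroubi, Krishtal and Tang \cite{AKT17} on real phaseless reconstruction from the iterates of one operator. Using a criterion from \cite{ACMT17}, they test orbits on one spectral component at a time, and they rule out annihilating polynomials by a count. For a group, the spectral components become isotypic components and the annihilators become equivariant bilinear maps. The count must then be of a different kind. We use the geometric rank of \cite{KMZ23}, together with a tangent space argument close to that of \cite{CM22}. This count fails when multiplicities are large, as they often are for solvable groups. For that case we introduce a local spanning condition attached to each normal subgroup, and show that it passes upward through abelian extensions.

\subsubsection{Organization}
Section \ref{NP} contains the tools. Subsection \ref{ann} gives the criterion for cyclicity, Subsection \ref{zeros} bounds the zero set of an annihilator, and Subsection \ref{normal} defines the local spanning condition. The results are stated in Section \ref{Main} and proved in Section \ref{proofs}. Apart from Corollary \ref{central} and Theorem \ref{simple}, they use only basic representation theory and the dimension theory of algebraic sets.

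\section{Notation and Preliminaries}\label{NP}

Groups are finite, and modules are finite dimensional complex unitary representations. The inner product of characters of $N$ is $\la\alpha,\beta\ra=|N|^{-1}\sum_{g\in N}\alpha(g)\overline{\beta(g)}$. Dimensions of algebraic sets are complex dimensions. We use Frobenius reciprocity, Mackey's formula and Clifford's theorem freely; see \cite{Is76}.

\subsection{Cyclic vectors and annihilators}\label{ann}

\begin{definition}
Let $W$ be an $N$-module and $w\in W$. An \emph{annihilator} of $w$ is a nonzero map $T\in\Hom_N(W,E)$, with $E$ irreducible, such that $Tw=0$.
\end{definition}

The following standard fact takes the place of the spectral criterion of \cite{ACMT17}.

\begin{lemma}\label{local}
A vector is cyclic if and only if it has no annihilator.
\end{lemma}

\begin{proof}
The kernel of an annihilator of $w$ is a proper submodule containing $w$. Conversely, if $w$ generates a proper submodule, the quotient by that submodule maps onto an irreducible module.
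\end{proof}

\subsection{Zero sets of equivariant bilinear maps}\label{zeros}
We need the following identity, and include its short proof.

\begin{lemma}[\cite{KMZ23}]\label{GR}
Let $\tau$ be a trilinear form on $X\times Y\times Z$. Then
\[
\codim\{(x,y):\tau(x,y,\cdot)=0\}
=\min_\rho\big(\rho+\codim\{z:\rank\tau(\cdot,\cdot,z)=\rho\}\big),
\]
where the minimum is over the ranks that occur.
\end{lemma}

\begin{proof}
Consider the sets $\{(x,y):\tau(x,y,\cdot)=0\}$ and $\{(x,z):\tau(x,\cdot,z)=0\}$. Over a given $x$, both have a linear fibre of codimension $\rank\tau(x,\cdot,\cdot)$. Stratifying $X$ by this rank shows that the two sets have the same codimension. Projecting the second set to $Z$, and stratifying $Z$ in the same way, gives the formula.
\end{proof}

\begin{proposition}\label{zeroset}
Let $X,Y,E$ be irreducible $N$-modules of dimensions $d,d,e$, and let $T\in\Hom_N(X\otimes Y,E)$ be nonzero. For $s\ge1$, the set
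\[
Z_s(T)=\Big\{(v,u)\in X^s\times Y^s:\sum_{i=1}^sT(v_i\otimes u_i)=0\Big\}
\]
has codimension at least $\min\{e,sd/2\}$.
\end{proposition}

\begin{proof}
Let $\tau(x,y,z)=z(T(x\otimes y))$ for $z\in E^*$, and scale $\tau$ to have Hilbert--Schmidt norm $1$. By Schur's lemma, all unit vectors $x,y,z$ satisfy
\begin{equation}\label{marg}
\|\tau(x,\cdot,\cdot)\|^2=\|\tau(\cdot,y,\cdot)\|^2=\frac1d,
\qquad \|\tau(\cdot,\cdot,z)\|^2=\frac1e.
\end{equation}

Suppose that $\Sigma_\rho=\{z:\rank\tau(\cdot,\cdot,z)=\rho\}$ is nonempty and has dimension $t$. Take a smooth point $z$ of $\Sigma_\rho$ whose tangent space $\mathcal T$ has dimension $t$. Let $X_0$ and $Y_0$ be the left and right kernels of $\tau(\cdot,\cdot,z)$. We claim that
\begin{equation}\label{block}
\tau(x,y,z')=0\qquad\text{for all }x\in X_0,\ y\in Y_0,\ z'\in\mathcal T.
\end{equation}
Indeed, take a curve $z(\lambda)$ in $\Sigma_\rho$ with $z(0)=z$ and derivative $z'$ at $0$. The rank is constant along the curve, so $x$ extends to a smooth curve $x(\lambda)$ in the left kernels. Differentiating $\tau(x(\lambda),y,z(\lambda))=0$ at $0$ and using $y\in Y_0$ gives \eqref{block}.

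Choose orthonormal bases $(x_i)$, $(y_j)$, $(z_k)$ such that $x_i\in X_0$ for $i>\rho$, $y_j\in Y_0$ for $j>\rho$, and $z_k\in\mathcal T$ for $k\le t$. By \eqref{block}, every nonzero entry $\tau(x_i,y_j,z_k)$ with $k\le t$ has $i\le\rho$ or $j\le\rho$. Summing squared moduli and using \eqref{marg}, we get $t/e\le2\rho/d$. Thus
\[
\codim\Sigma_\rho\ge e(1-2\rho/d).
\]

Now apply Lemma \ref{GR} to the form $\sum_i\tau(v_i,u_i,z)$ on $X^s\times Y^s\times E^*$. Its rank at $z\in\Sigma_\rho$ is $s\rho$, so
\[
\codim Z_s(T)=\min_\rho\,(s\rho+\codim\Sigma_\rho).
\]
A term with $\rho\ge d/2$ is at least $sd/2$. A term with $\rho<d/2$ is at least
\[
\frac{2\rho}{d}\cdot\frac{sd}{2}+\Big(1-\frac{2\rho}{d}\Big)e\ge\min\{e,sd/2\}.\qedhere
\]
\end{proof}

\begin{remark}
Relation \eqref{block} is used in \cite{CM22} to compare geometric rank with slice rank. That a tensor with uniform marginals, as in \eqref{marg}, cannot have too large a zero block is a form of the link between semistability and slice rank in \cite{BCC17}.
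\end{remark}

\subsection{Normal subgroups and associated modules}\label{normal}
Let $V$ be an irreducible $G$-module and let $N$ be a normal subgroup of $G$. By Clifford's theorem, the distinct irreducible constituents $X_1,\dots,X_b$ of $V|_N$ form one orbit under conjugation by $G$. In particular, they have the same dimension. Put
\[
Y_N=X_1^*\oplus\dots\oplus X_b^*.
\]
Each constituent is taken once, whatever its multiplicity in $V|_N$. The isomorphism class of $Y_N$ is invariant under conjugation by $G$.

\begin{definition}\label{LS}
The module $V$ is \emph{locally spanning on $N$} if the $N$-module $X_1\otimes Y_N$ has a cyclic vector of the form $v\otimes u$.
\end{definition}

Conjugation by $G$ shows that this does not depend on which constituent is called $X_1$. Every irreducible $V$ is locally spanning on the trivial subgroup, since $X_1\otimes Y_N$ is then one dimensional. If $V$ is locally spanning on $G$, then generic vectors are maximal spanning, by Lemma \ref{polar}.

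To move from one normal subgroup to the next, we use a classical fact (cf.\ \cite[Theorem 6.22]{Is76}).

\begin{lemma}\label{relmon}
Let $K$ be a normal subgroup of $N$ with $N/K$ abelian, and let $X$ be an irreducible $N$-module. Then $X\cong\Ind_B^NW$ for some subgroup $K\le B\le N$ and some $B$-module $W$ whose restriction to $K$ is irreducible.
\end{lemma}

\begin{proof}
Choose $B\ge K$ minimal such that $X$ is induced from a $B$-module $W$. Then $W$ is irreducible. Every subgroup $L$ between $K$ and $B$ is normal in $B$. Moreover, $W|_L$ is isotypic, since otherwise $W$ would be induced from the stabilizer of an isotypic component, a proper subgroup of $B$ containing $K$.

Suppose that $W|_K$ is reducible. Then there are subgroups $K\le L'<L\le B$, with $L/L'$ of prime order, such that $W|_L$ is irreducible and $W|_{L'}$ is not. The algebra $\End_{L'}(W)$ is a full matrix algebra of size at least two. A generator of $L/L'$ acts on it by an automorphism, which is inner and therefore fixes a nonscalar element. This element lies in $\End_L(W)$, contradicting Schur's lemma.
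\end{proof}

\section{Main Results}\label{Main}

\subsection{Generators of rank one}
We first state the general condition. It concerns only the restriction of the representation to a normal subgroup with solvable quotient.

\begin{theorem}\label{general}
Let $V$ be an irreducible $G$-module, and let $N$ be a normal subgroup of $G$ such that $G/N$ is solvable. Let $\theta=\theta_1,\dots,\theta_b$ be the distinct irreducible characters of $N$ that occur in $V|_N$. Assume that
\begin{equation}\label{cond}
\big\la\theta\,(\overline{\theta_1}+\dots+\overline{\theta_b}),\,\zeta\big\ra<\frac{\theta(1)}2+1
\end{equation}
for every irreducible character $\zeta$ of $N$. Then a generic vector of $V$ is maximal spanning.
\end{theorem}

For $N=\{1\}$, condition \eqref{cond} reads $1<3/2$. Applying this to $\widetilde G$ gives the conjecture for solvable groups.

\begin{theorem}\label{solvable}
Let $\pi$ be an irreducible projective representation of a finite solvable group $G$ on $V$. Then a generic $v\in V$ is maximal spanning. In particular, the measurements $|\la x,\pi(g)v\ra|$, $g\in G$, determine every $x\in V$ up to a unimodular factor.
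\end{theorem}

The smallest possible order of a group with an irreducible projective representation of dimension $d$ is $d^2$. In that case no element of the orbit can be spared, and the conjecture holds with no further hypothesis.

\begin{corollary}\label{central}
Let $\pi$ be an irreducible projective representation of dimension $d$ of a group of order $d^2$. For generic $v$, the operators $\pi(g)vv^*\pi(g)^*$ form a basis of $\End(V)$.
\end{corollary}

\begin{example}
Let $G$ be the affine group of $\FF_q$ and let $\psi$ be a nontrivial additive character of $\FF_q$. Then $G$ acts irreducibly on $V=\ell^2(\FF_q^\times)$ by the operators $f(\xi)\mapsto\psi(b\xi)f(a\xi)$. Here $d=q-1$, and $V$ occurs in $\End(V)$ with multiplicity $q-2$. For $q\ge5$, condition \eqref{cond} therefore fails with $N=G$, so the freedom to choose $N$ matters. The proof of Theorem \ref{solvable} leads to the cyclic vector $\delta_1\otimes\sum_\xi\delta_\xi^*$. Indeed, the translations act on the matrix units $\delta_1\otimes\delta_\xi^*$ by distinct characters and so generate a full row, which the dilations move to every other row.
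\end{example}

For groups close to simple, condition \eqref{cond} follows from known character estimates.

\begin{theorem}\label{simple}
There is a constant $n_0$ such that generic vectors are maximal spanning in the following cases.
\begin{enumerate}[(i)]
\item $\pi$ is an irreducible projective representation of $G$, and $G$ has a normal quasisimple subgroup $N$ of Lie type with $|N|\ge n_0$ and $G/N$ solvable.
\item $\pi$ is an irreducible linear representation of $S_n$ or $A_n$, and $n\ge n_0$.
\end{enumerate}
\end{theorem}

Part (i) includes all but finitely many almost simple groups of Lie type, and all but finitely many of the groups $GL_n(q)$, $GU_n(q)$ and $Sp_{2n}(q)$ with $n\ge2$.

\subsection{Generators of rank two}
If we allow rank two, no assumption on the group is needed.

\begin{theorem}\label{ranktwo}
Let $\pi$ be an irreducible projective representation of any finite group $G$ on $V$. For generic $(v_1,v_2)\in V^2$, the conjugates of $v_1v_1^*+v_2v_2^*$ span $\End(V)$. In particular, the $|G|$ numbers
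\[
|\la x,\pi(g)v_1\ra|^2+|\la x,\pi(g)v_2\ra|^2,\qquad g\in G,
\]
determine every $x\in V$ up to a unimodular factor.
\end{theorem}

\begin{remark}\label{left}
Suppose that a $G$-module $V$ of dimension $d$ is a counterexample to Conjecture \ref{conj}. By Theorem \ref{solvable}, no solvable subgroup of $G$ acts irreducibly on $V$. By Proposition \ref{step} below, with $K=\{1\}$ and $N=G$, the module $V$ is not induced from a one dimensional module. By Theorem \ref{general} with $N=G$, some irreducible module occurs in $\End(V)$ at least $d/2+1$ times. We have not excluded representations with all three properties.
\end{remark}

\section{Proofs for Section \ref{Main}}\label{proofs}

The proofs rest on two propositions. The first rules out annihilators by counting dimensions.

\begin{proposition}\label{count}
Let $X$ be an irreducible $N$-module of dimension $d$, and let $Y=Y_1\oplus\dots\oplus Y_b$, where the $Y_j$ are pairwise inequivalent irreducible modules of dimension $d$. Let $s\ge1$. If every irreducible module occurs in $X\otimes Y$ with multiplicity less than $sd/2+1$, then $X\otimes Y$ has a cyclic vector of the form $\sum_{i=1}^sv_i\otimes u_i$.
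\end{proposition}

\begin{proof}
Let $E$ be an irreducible constituent of $X\otimes Y$, of dimension $e$. Put $M=\Hom_N(X\otimes Y,E)$ and $m=\dim M$. Then $m$ is the sum of the multiplicities of the $Y_j$ in $X^*\otimes E$. The $Y_j$ are inequivalent, so $md\le de$, that is, $m\le e$. Together with the hypothesis, this gives
\begin{equation}\label{few}
m-1<\min\{e,sd/2\}.
\end{equation}

For nonzero $T\in M$, define $Z_s(T)\subset X^s\times Y^s$ as in Proposition \ref{zeroset}. Choose $j$ such that the restriction $T_j$ of $T$ to $X\otimes Y_j$ is nonzero. The intersection of $Z_s(T)$ with the linear subspace $X^s\times Y_j^s$ is $Z_s(T_j)$. Since $Z_s(T)$ is a closed cone, each of its components meets this subspace, and hence
\[
\dim Z_s(T_j)\ge\dim Z_s(T)-s(b-1)d.
\]
By Proposition \ref{zeroset}, the codimension of $Z_s(T)$ is therefore at least $\min\{e,sd/2\}$.

The set $Z_s(T)$ depends only on the class $[T]$ in the projective space $\mathbb P(M)$, which has dimension $m-1$. By \eqref{few}, the algebraic set
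\[
\{([T],v,u):(v,u)\in Z_s(T)\}\subset\mathbb P(M)\times X^s\times Y^s
\]
has smaller dimension than $X^s\times Y^s$. Its projection to $X^s\times Y^s$ thus lies in a proper algebraic subset. There are finitely many $E$, so some $(v,u)$ avoids all these subsets. The tensor $\sum_iv_i\otimes u_i$ has no annihilator, and it is cyclic by Lemma \ref{local}.
\end{proof}

The second proposition carries the local spanning condition to a larger normal subgroup. It puts no restriction on multiplicities.

\begin{proposition}\label{step}
Let $V$ be an irreducible $G$-module, and let $K\le N$ be normal subgroups of $G$. Suppose that an irreducible constituent of $V|_N$ has the form $X=\Ind_B^NW$, where $K\le B\le N$ and $W|_K$ is irreducible. If $V$ is locally spanning on $K$, then it is locally spanning on $N$.
\end{proposition}

\begin{proof}
Let $k=[N:B]$ and $w=\dim W$. Since $W|_K$ is an irreducible constituent of $V|_K$, all such constituents have dimension $w$. All irreducible constituents of $V|_N$ have dimension $kw$. We claim that
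\begin{equation}\label{summand}
Y_N|_B\ \text{ is isomorphic to a direct summand of }\ \Ind_K^BY_K.
\end{equation}

Let $U$ be an irreducible summand of $Y_N$. Then $U|_K$ is a sum of exactly $k$ irreducible modules, counted with multiplicity. Each of them is dual to a constituent of $V|_K$, and so occurs exactly once in $Y_K$. By Frobenius reciprocity, $U$ occurs exactly $k$ times in $\Ind_K^NY_K$. As $Y_N$ is multiplicity free, we obtain an embedding
\begin{equation}\label{embed}
Y_N^{\oplus k}\hookrightarrow\Ind_K^NY_K.
\end{equation}
The subgroup $K$ is normal and lies in $B$, so $B\backslash N/K$ has $k$ elements. Also, $Y_K$ is isomorphic to each of its conjugates. Mackey's formula therefore gives
\[
(\Ind_K^NY_K)|_B\cong(\Ind_K^BY_K)^{\oplus k}.
\]
Restrict \eqref{embed} to $B$ and divide all multiplicities by $k$. This proves \eqref{summand}.

By hypothesis, the $K$-module $W\otimes Y_K$ has a cyclic vector $v\otimes u$. Regard $Y_K$ as a $K$-submodule of $\Ind_K^BY_K$ in the usual way. The $B$-translates of $Y_K$ span $\Ind_K^BY_K$, and $W$ is $B$-invariant. Hence the $B$-translates of $W\otimes Y_K$ span $W\otimes\Ind_K^BY_K$, and $v\otimes u$ is cyclic in this $B$-module.

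By \eqref{summand}, there is a surjective $B$-equivariant map $P:\Ind_K^BY_K\to Y_N$. Thus $v\otimes Pu$ is cyclic in the $B$-module $W\otimes Y_N$. Finally, the $N$-translates of $W$ span $X$, and $Y_N$ is $N$-invariant. So the $N$-translates of $W\otimes Y_N$ span $X\otimes Y_N$, and $v\otimes Pu$ is cyclic in $X\otimes Y_N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
The left side of \eqref{cond} is the multiplicity of $\zeta$ in $X_1\otimes Y_N$. By Proposition \ref{count} with $s=1$, the module $V$ is locally spanning on $N$. The derived series of $G/N$ gives normal subgroups
\[
N=N_0\le N_1\le\dots\le N_\ell=G
\]
of $G$ with abelian quotients $N_i/N_{i-1}$. By Lemma \ref{relmon}, Proposition \ref{step} applies at every step. Hence $V$ is locally spanning on $G$, and Lemma \ref{polar} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{central}]
The group $\widetilde G$ has an irreducible character of degree $d$, so
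\[
d^2\le[\widetilde G:Z(\widetilde G)]\le|G|=d^2.
\]
Howlett and Isaacs \cite{HI82} proved that a finite group is solvable if the index of its center is the square of an irreducible character degree. Hence Theorem \ref{solvable} applies, and $d^2$ operators that span $\End(V)$ form a basis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ranktwo}]
Replace $G$ by $\widetilde G$. Suppose that an irreducible module of dimension $e$ occurs $m$ times in $V\otimes V^*$. Then $me\le d^2$, and $m\le e$ as in the proof of Proposition \ref{count}. Hence $m\le d$. Now apply Proposition \ref{count} with $X=V$, $Y=V^*$ and $s=2$, followed by Lemma \ref{polar}.
\end{proof}

It remains to prove Theorem \ref{simple}. We use the following published estimates, in which $c$ and $C$ are positive absolute constants.

Let $L=\mathcal G^F$ be a quasisimple group of Lie type, where $\mathcal G$ is simple and simply connected of rank $r$ in characteristic $p$. Let $q$ be the common absolute value of the eigenvalues of $F$ on the character lattice, put $Q=q^r$, and let $|L|_p$ be the $p$-part of $|L|$.

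\begin{theorem}\label{Lie}
If $|L|$ is sufficiently large and $\theta$ is a nontrivial irreducible character of $L$, then:
\begin{enumerate}[(a)]
\item $|\theta(g)|\le\theta(1)^{1-c\log|g^L|/\log|L|}$, where $g^L$ is the conjugacy class of $g$ \cite{LT24};
\item $\theta(1)\le C(1+\log r)^3\,|L|_p$ \cite{LMT13};
\item $\theta(1)\ge Q^c$ \cite{LS74};
\item $L$ has at most $CQ$ conjugacy classes \cite{FG12}.
\end{enumerate}
\end{theorem}

The standard formulas for orders, centers and outer automorphism groups also give
\begin{equation}\label{orders}
|L|\ge cQ|L|_p^2,\qquad |L|\ge cQ^3,\qquad |Z(L)|+|\Out(L/Z(L))|\le C\log Q,
\end{equation}
and show that $Q\to\infty$ as $|L|\to\infty$.

\begin{theorem}\label{Sym}
If $n$ is sufficiently large and $\chi$ is an irreducible character of $S_n$, then:
\begin{enumerate}[(a)]
\item $|\chi(g)|\le\chi(1)^{1-c\log(n/f)/\log n}$, where $f$ is the larger of $1$ and the number of fixed points of $g$ \cite{MS07};
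\item $\chi(1)^2\le e^{-c\sqrt n}\,n!$ \cite{VK85}.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{simple}]
For an irreducible character $\theta$ of a group $H$, put
\[
\kappa(\theta)=\frac1{\theta(1)^2|H|}\sum_{g\in H}|\theta(g)|^4,
\qquad
S_\delta=\{g\in H:|\theta(g)|>\delta\,\theta(1)\}.
\]
Since $\la\theta,\theta\ra=1$, we have
\begin{equation}\label{split}
\kappa(\theta)\le\delta^2+\frac{|S_\delta|\,\theta(1)^2}{|H|}.
\end{equation}
By the Cauchy--Schwarz inequality, the left side of \eqref{cond} is at most $b\,\theta(1)\sqrt{\kappa(\theta)}$. So \eqref{cond} holds if $b^2\kappa(\theta)\le1/4$. It also holds if $\theta$ is trivial. We may therefore assume that $\theta$ is nontrivial, and it suffices to show that $b^2\kappa(\theta)\to0$ uniformly.

(i) Replace $G$ by $\widetilde G$, and $N$ by the commutator subgroup of its preimage. The new $N$ is again quasisimple and normal, with solvable quotient. Only finitely many simple groups of Lie type have an exceptional Schur multiplier. So for large $n_0$, the group $N$ is a quotient of a group $L$ as above. Regard $\theta$ as a character of $L$, which does not change $\kappa(\theta)$. By \eqref{orders}, $b\le C\log Q$.

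Take $\delta=(\log Q)^{-2}$. By Theorem \ref{Lie}(a), every $g\in S_\delta$ satisfies
\begin{equation}\label{class}
c\,\log|g^L|\,\log\theta(1)\le2\log|L|\,\log\log Q.
\end{equation}

Suppose first that $\theta(1)\ge|L|^{1/10}$. Then \eqref{class} gives $|g^L|\le(\log Q)^{20/c}$. A noncentral class has at least $Q^c$ elements, by Theorem \ref{Lie}(c) applied to a nontrivial constituent of the permutation character on that class. So $S_\delta\subset Z(L)$ when $Q$ is large. By Theorem \ref{Lie}(b) and \eqref{orders}, the last term of \eqref{split} is $O((\log Q)^7/Q)$.

Suppose next that $\theta(1)<|L|^{1/10}$. For large $Q$, inequality \eqref{class} and Theorem \ref{Lie}(c) give $|g^L|\le|L|^{1/10}$ for all $g\in S_\delta$. By Theorem \ref{Lie}(d) and \eqref{orders}, the last term of \eqref{split} is at most $CQ|L|^{-7/10}=O(1/Q)$.

In both cases,
\[
b^2\kappa(\theta)=O\big((\log Q)^{-2}+(\log Q)^9/Q\big),
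\]
which tends to zero.

(ii) Take $N=A_n$, so that $b\le2$. The character $\theta$ is a constituent of the restriction of an irreducible character $\chi$ of $S_n$ with $n-1\le\chi(1)\le2\theta(1)$. Since $\theta\bar\theta$ is contained in the restriction of $\chi\bar\chi$, we have $\kappa(\theta)\le8\kappa(\chi)$.

Fix $\delta\in(0,1)$ and form $S_\delta$ for $\chi$. By Theorem \ref{Sym}(a), every $g\in S_\delta$ satisfies
\begin{equation}\label{fix}
c\,\log(n/f)\,\log\chi(1)\le\log(1/\delta)\,\log n.
\end{equation}
As $\chi(1)\ge n-1$, for large $n$ such a $g$ has at least $c_\delta n$ fixed points, where $c_\delta>0$ depends only on $\delta$. The proportion of permutations with at least $k$ fixed points is at most $1/k!$. If $\chi(1)\le e^n$, the last term of \eqref{split} is therefore at most $e^{2n}/\lceil c_\delta n\rceil!$.

If $\chi(1)>e^n$, then \eqref{fix} gives $n-f\le n\log(n/f)\le C_\delta\log n$. At most $n^k$ permutations move $k$ or fewer points. By Theorem \ref{Sym}(b), the last term of \eqref{split} is then at most $n^{C_\delta\log n}e^{-c\sqrt n}$.

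Both bounds tend to zero as $n\to\infty$. Since $\delta$ was arbitrary, $\kappa(\chi)\to0$ uniformly, and so does $b^2\kappa(\theta)$.
\end{proof}

\end{document}
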